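\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}

\title{The Predictive Content of Cursed Sequential Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how far cursed sequential equilibrium (CSE) can depart from Bayesian equilibrium. In every multi-stage game, the violation of Bayesian incentives is bounded in terms of the degree of cursedness $\chi$ and the entropy of private information, whatever the number of stages. We prove a matching converse. In a generic private-value game preceded by signals and mediated talk, the closure of the set of $\chi$-CSE outcomes is the set of all rationalizable outcomes, for every $\chi\in(0,1)$. In a generic Bayesian game, the private information needed to produce an outcome $p$ is $(\log_2(1/g(p))+o(1))/\chi$ bits as $\chi\to0$, where $g(p)$ is the value of a linear program. Two applications show that the classical limits of mechanism design do not survive any positive cursedness. If two players observe enough private coin flips, every social choice function is implementable without transfers. With independent private values on a fine grid, a seller can extract almost the full surplus in every CSE while leaving no bidder with a loss.
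\end{abstract}

\section{Introduction}

In the cursed equilibrium (CE) of Eyster and Rabin (2005), players underestimate how closely the actions of others are tied to what those others know. Fong, Lin and Palfrey (2025), henceforth FLP, carry this idea to multi-stage games. In their cursed sequential equilibrium (CSE) the mistake is made anew at each stage, and its size is a parameter $\chi\in[0,1]$. Their applications show that CSE, unlike CE, changes behavior even under private values. They also prove that in a fixed game, limits of $\chi$-CSE as $\chi\to0$ are sequential equilibria.

These results leave open what the theory rules out. Can a small mistake, repeated over many stages, have a large effect? Which outcomes can cursed players reach that Bayesian players cannot? Do incentive constraints still restrict a designer? This paper answers these questions. The relevant quantity turns out to be the product of $\chi$ and the amount of private information, including information that enters nobody's payoff.

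Section \ref{sec:model} recalls the model. In Section \ref{sec:general} we first show that a cursed player's view of the whole game contains a grain of truth whose size does not depend on the horizon (Proposition \ref{prop:grain}). Hence length alone cannot amplify cursedness. Our main result, Proposition \ref{prop:main}, is a converse. We fix a generic Bayesian game and let it be preceded by private signals and public talk with a mediator. For Bayesian players this yields only Bayes correlated equilibria. For cursed players with private values it yields exactly the rationalizable outcomes, however small $\chi>0$ is. We also describe the whole transition between these two sets, with or without private values. If each player's uncertainty amounts to $M$ equally likely cases, then as $\chi\to0$ the attainable outcomes form a polytope that depends only on $\chi\log M$.

Section \ref{sec:app} turns to mechanism design, where neither a mediator nor correlated signals are needed. In Section \ref{sec:scf}, two players who privately observe on the order of $1/\chi$ coin flips suffice to implement any social choice function exactly. Section \ref{sec:auction} adds no signals at all and does not rely on indifference. It constructs an auction that extracts almost the full surplus in \emph{every} CSE. The auction uses only a lower bound on $\chi$ and a bound on how uneven the prior is. Both applications have private values, so CE agrees with Bayesian Nash equilibrium in them.

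The two ends of our characterization are familiar. Correlated equilibrium and its Bayesian version describe what arbitrary information can produce under a common prior (Aumann, 1974; Bergemann and Morris, 2016). Rationalizability does so when priors may differ (Brandenburger and Dekel, 1987; Bergemann and Morris, 2017). Our players share a full-support prior, and the disagreement that we need is created in equilibrium. Cohen and Li (2026a) propose another dynamic version of CE, which we do not study. Cohen and Li (2026b) drop the equilibrium assumption from CE, whereas we keep it.

Beliefs in a CSE follow the conservative updating rule of Epstein, Noor and Sandroni (2010). In online learning this rule is known as Soft-Bayes, and the concavity argument behind Proposition \ref{prop:grain} comes from its regret analysis (Orseau, Lattimore and Legg, 2017). The work closest to Proposition \ref{prop:main} is Azrieli and Das (2025), who consider one conservative receiver and a fixed state space. They show that sequential persuasion helps the sender but has limited power. We use their observation that repeating a message undoes conservatism. Levy, Moreno de Barreda and Razin (2022) obtain full manipulation of a receiver who neglects correlation. In a game there is a further difficulty, because the behavior that one player is led to expect must itself be optimal for the others.

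Full surplus extraction is known with correlated values and side bets (Cr\'emer and McLean, 1988), with ambiguity aversion (Bose and Daripa, 2009), and with non-expected utility (Ahn, Zhang and Zhang, 2026). Our bidders are risk-neutral expected utility maximizers whose values may be independent. Rubbini (2023) shows that Bayesian incentive compatibility remains necessary for full implementation under many solution concepts, and notes that CE is an exception. Chen, Eden and Wang (2021) design static auctions for cursed bidders with interdependent values.

\section{The Model}\label{sec:model}

We use the framework of FLP without change.\footnote{Numbered results of FLP refer to the April 2023 version, arXiv:2301.11971.} Logarithms are natural unless a base is shown, and distances between distributions are in total variation.

\subsection{Multi-Stage Games with Observed Actions}

Each of finitely many players privately learns a type $\theta_i$ from a finite set $\Theta_i$. The common prior $\F$ has full support on the product of these sets. In stage $t=1,\dots,T$ the players simultaneously choose from finite action sets, which may depend on the public history $h^{t-1}=(a^1,\dots,a^{t-1})$ but not on types. Payoffs depend on $(h^T,\theta)$. A behavioral strategy $\sigma_i(\cdot|h,\theta_i)$ and a belief $\mu_i(\cdot|h,\theta_i)$ about $\theta_{-i}$ are specified at every information set.

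\subsection{Cursed Sequential Equilibrium}

Fix an information set $(h^{t-1},\theta_i)$ and drop it from the notation. The \emph{average} and the \emph{perceived} strategies of $i$'s opponents are
\[
\bar\sigma_{-i}(a_{-i})=\sum_{\theta_{-i}}\mu_i(\theta_{-i})\sigma_{-i}(a_{-i}|\theta_{-i}),
\qquad
\sigma^\chi_{-i}(a_{-i}|\theta_{-i})=\chi\bar\sigma_{-i}(a_{-i})+(1-\chi)\sigma_{-i}(a_{-i}|\theta_{-i}).
\]
The player starts from $\F(\cdot|\theta_i)$ and applies Bayes' rule to the perceived strategy. The $\mu_i$-average of $\sigma^\chi_{-i}$ is $\bar\sigma_{-i}$. So if $\bar\sigma_{-i}(a^t_{-i})>0$, the next belief is
\begin{equation}\label{eq:update}
\mu_i'(\theta_{-i})=\mu_i(\theta_{-i})\,\frac{\sigma^\chi_{-i}(a^t_{-i}|\theta_{-i})}{\bar\sigma_{-i}(a^t_{-i})}
=\mu_i(\theta_{-i})\left[\chi+(1-\chi)\frac{\sigma_{-i}(a^t_{-i}|\theta_{-i})}{\bar\sigma_{-i}(a^t_{-i})}\right].
\end{equation}

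\begin{definition}[FLP]
An assessment $(\mu,\sigma)$ is $\chi$-consistent if it is a limit of assessments with totally mixed strategies and beliefs given by \eqref{eq:update}. It is a $\chi$-CSE if, in addition, each $\sigma_i$ is optimal at every information set, given $\mu_i$ and the perceived strategy $\sigma^\chi_{-i}$.
\end{definition}

Every game of this class has a $\chi$-CSE for every $\chi\in[0,1]$ (FLP, Proposition 1). By continuity, a $\chi$-consistent assessment satisfies \eqref{eq:update} whenever the denominator is positive.

Suppose that type $\theta_i$ uses an arbitrary strategy $\tau_i$. The \emph{true law} of types and play is
\[
P_i(\theta_{-i},h^t)=\F(\theta_{-i}|\theta_i)\prod_{s=1}^t\tau_i(a_i^s|h^{s-1},\theta_i)\,\sigma_{-i}(a^s_{-i}|h^{s-1},\theta_{-i}).
\]
The \emph{perceived law} $Q_i$ is the same expression with $\sigma^\chi_{-i}$ in place of $\sigma_{-i}$. Given a history of positive $Q_i$-probability, $\mu_i$ is the conditional law of $\theta_{-i}$ under $Q_i$, and $\bar\sigma_{-i}$ is that of the opponents' next move. Thus a cursed player is an ordinary Bayesian with model $Q_i$, and the one-shot deviation principle applies to him.

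\section{General Properties of $\chi$-CSE}\label{sec:general}

Throughout this section $\chi<1$, and we write $\kappa=\chi/(1-\chi)$.

\subsection{A Bound That Does Not Depend on the Horizon}

The definition gives $Q_i\ge(1-\chi)^tP_i$, which is useless in a long game. A better bound is available because a player who underpredicts the true type's behavior also moves his belief toward that type, and a belief cannot exceed one.

\begin{proposition}\label{prop:grain}
For any $\chi$-consistent assessment and any $i$, $\theta$, $\tau_i$ and $h^t$,
\[
Q_i(\theta_{-i},h^t)\ \ge\ \F(\theta_{-i}|\theta_i)^{\kappa}\,P_i(\theta_{-i},h^t).
\]
\end{proposition}

\begin{proof}
Assume $P_i(\theta_{-i},h^t)>0$. Let $\sigma_s$, $\bar\sigma_s$ and $\sigma_s^\chi$ be the true, average and perceived probabilities of $a^s_{-i}$ at $\theta_{-i}$. Let $\mu_s$ be the belief in $\theta_{-i}$ after stage $s$, using \eqref{eq:update} also for $s=T$. By induction, $\bar\sigma_s\ge\mu_{s-1}\sigma_s>0$ and $\mu_s=\mu_{s-1}\sigma^\chi_s/\bar\sigma_s>0$. The inequality of arithmetic and geometric means gives $\sigma_s^\chi\ge(\bar\sigma_s)^{\chi}(\sigma_s)^{1-\chi}$, which rearranges to
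\[
\frac{\sigma^\chi_s}{\sigma_s}\ge\left(\frac{\bar\sigma_s}{\sigma^\chi_s}\right)^{\kappa}=\left(\frac{\mu_{s-1}}{\mu_s}\right)^{\kappa}.
\]
Multiplying over $s$ yields $Q_i/P_i\ge(\mu_0/\mu_t)^\kappa\ge\F(\theta_{-i}|\theta_i)^\kappa$.
\end{proof}

\begin{corollary}\label{cor:eps}
Let payoffs lie in $[0,1]$ and let $H$ be the entropy of $\F(\cdot|\theta_i)$. In any $\chi$-CSE, no deviation raises the true expected payoff of type $\theta_i$ by more than $2\kappa H$.
\end{corollary}

\begin{proof}
Write $f=\F(\theta_{-i}|\theta_i)$. For every $\tau_i$, the distance between $P_i$ and $Q_i$ is $\sum(P_i-Q_i)^+\le\sum_{\theta_{-i}}f(1-f^\kappa)\le\kappa H$. The claim follows because $\sigma_i$ is optimal under $Q_i$.
\end{proof}

For a fixed type space, then, a slightly cursed equilibrium is an approximate Bayesian Nash equilibrium, uniformly over all games of all lengths.

\subsection{The Set of Attainable Outcomes}

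We now hold payoffs fixed and let information vary. A \emph{base game} $G$ has players $1,\dots,n$ with $n\ge2$, finite sets $X_i$ of payoff types, a full-support prior $\pi$ on $X=\prod_iX_i$, finite action sets $A_i$, and payoffs $u_i(a,x)\in[0,1]$. Values are \emph{private} if no $u_i$ depends on $x_{-i}$. This includes games of complete information. An \emph{outcome} is a distribution on $X\times A$ with marginal $\pi$.

An \emph{extension} of $G$ is a game as in Section \ref{sec:model} with one more player, a mediator, whose payoff is constant. The type of player $i\ge1$ consists of $x_i$ and a signal, and $\F$ has marginal $\pi$. All stages but the last consist of public cheap talk. In the last stage the players choose $a\in A$ and receive $u_i(a,x)$.

\begin{definition}
An outcome $p$ is attainable at $\chi$ with richness $M\ge1$ if for every $\epsilon>0$ there is an extension such that
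\begin{itemize}
\item[1.] some $\chi$-CSE induces an outcome within $\epsilon$ of $p$, and
\item[2.] with $\F$-probability at least $1-\epsilon$, $\F(\theta_{-i}|\theta_i)\ge1/M$ for all $i\ge1$.
\end{itemize}
Let $M_\chi(p)\in[1,\infty]$ be the infimum of these $M$. We call $p$ attainable at $\chi$ if $M_\chi(p)<\infty$.
\end{definition}

Thus $\log_2M$ bounds the number of bits that a player lacks about the types of the others, the mediator included. The length of the talk is unrestricted.

Call $(S_i)_{i\ge1}$, with $S_i\subseteq X_i\times A_i$, a \emph{best-reply family} if for each $(x_i,a_i)\in S_i$ the action $a_i$ is a best reply for $x_i$ to some belief on $S_{-i}$. The union of all such families is the largest one. We denote it by $(R_i)$ and put $R=\prod_iR_i$. This is belief-free rationalizability, which under complete information is ordinary correlated rationalizability. Every payoff type appears in $R_i$, since $G$ has a Bayesian Nash equilibrium. The game is \emph{regular} if for each $(x_i,a_i)\in R_i$ the action $a_i$ is the unique best reply to some belief on $R_{-i}$.

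An outcome $q$ is \emph{obedient for $i$} if, for all $x_i,a_i,a_i'$,
\begin{equation}\label{eq:obey}
\sum_{x_{-i},a_{-i}}q(x,a)\,[u_i(a,x)-u_i(a_i',a_{-i},x)]\ge0.
\end{equation}
It is \emph{strictly} obedient for $i$ if \eqref{eq:obey} is strict whenever $(x_i,a_i)\in R_i$ and $a_i'\ne a_i$. A Bayes correlated equilibrium is an outcome that is obedient for all players. Let $O_i$ be the polytope of outcomes that are supported on $R$ and obedient for $i$. Borrowing a term from Kalai and Lehrer (1993), we define the \emph{grain of truth} of $p$ by the linear program
\[
g(p)=\max\{\lambda\ge0:\ \text{for each $i$ there is $q_i\in O_i$ with } q_i\ge\lambda p\}.
\]

\begin{lemma}\label{lem:regular}
Regularity holds outside a closed null set of payoffs, both among all games and among private-value games. In a regular game, each $O_i$ contains a strictly obedient outcome $q_i^0$ with support $R$. Consequently $g(p)>0$ if and only if $p$ is supported on $R$. Also, $g(p)=1$ if and only if $p$ is a Bayes correlated equilibrium.
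\end{lemma}

\begin{proof}See Appendix \ref{app:general}.\end{proof}

\begin{proposition}\label{prop:main}
Let $G$ be regular and let $p$ be any outcome.
\begin{itemize}
\item[1.] Suppose values are private and $\chi\in(0,1)$. Then $p$ is attainable at $\chi$ if and only if it is supported on $R$, and $M_\chi(p)\ge g(p)^{-(1-\chi)/\chi}$. Every $\chi$-CSE outcome of every extension is supported on $R$.
\item[2.] With private or interdependent values,
\[
\lim_{\chi\to0}\ \chi\log M_\chi(p)=\log\frac1{g(p)}.
\]
\end{itemize}
\end{proposition}

\begin{proof}See Appendix \ref{app:general}.\end{proof}

By part 1, an analyst who knows the payoffs, but not what the players have seen and said, can predict rationalizability and nothing more. Part 2 says what a bound on private information adds. If $\chi\to0$ and $\chi\log M\to c>0$, then every outcome with $g(p)>e^{-c}$ is eventually attainable with richness $M$, and every outcome with $g(p)<e^{-c}$ is eventually not. In particular, the exponent in Proposition \ref{prop:grain} is asymptotically exact as $\chi\to0$.

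The construction is based on the Monty Hall game. The mediator knows which of $D$ doors hides a prize and opens the others one at a time, in random order. Player $i$, who does not know the prize door, suspects at each step that it may have just been opened. In the end he believes with probability only about $D^{-\chi}$ that the remaining door is the right one. The mediator plans to recommend play according to $p$ if it is, and according to some other outcome $r_i$ if it is not. Actual play follows $p$, but player $i$ responds to a mixture of $p$ and $r_i$, which we arrange to be $q_i$.

Different players need different mixtures, so each player has his own set of doors, and the others are told where its prize is. This creates a problem. In the event that $i$ imagines, another player $j$ has seen the prize door opened, and $j$ must still be willing to obey. We therefore add a rare scenario in which $j$ was misinformed about the door and in which obedience is strictly optimal for him. Player $j$ attributes the surprise to that scenario. When $\chi$ is large, a further round of talk is needed to convince him.

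\bigskip
\noindent\textbf{Example.} In matching pennies, the only correlated equilibrium is uniform. Let $p$ put probability $w/2$ on each match and $(1-w)/2$ on each mismatch, where $w\ge1/2$. This outcome is obedient for the player who wants to match. Any outcome obedient for her opponent gives the matches probability at most $1/2$, so $g(p)\le1/(2w)$. The uniform outcome attains this bound. Hence $M_\chi(p)=(2w)^{1/\chi}e^{o(1/\chi)}$. About $1/\chi$ bits are necessary and sufficient for one side to win almost always.

\section{Applications}\label{sec:app}

We now consider a designer who commits to a multi-stage game. There is no mediator in this section.

\subsection{Implementation without Incentive Compatibility}\label{sec:scf}

There are $n\ge2$ players, with payoff types $x\in X$ drawn from a full-support prior, and a finite set $Y$ of alternatives. Player $i$ has utility $u_i(y,x_i)\in[0,1]$. We assume only that types describe preferences: no type is indifferent among all alternatives, and no two types of the same player rank lotteries identically. Players 1 and 2 each privately observe $K$ fair coins, independent of each other and of $x$.

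\begin{proposition}\label{prop:scf}
There is a constant $C$, depending only on the utilities, with the following property. For every $\chi\in(0,1]$, every $K\ge C/\chi$ and every $f:X\to\Delta(Y)$, some finite mechanism has a $\chi$-CSE whose outcome is $f(x)$ at every type profile.
\end{proposition}

\begin{proof}See Appendix \ref{app:app}.\end{proof}

After everyone reports a payoff type, players 1 and 2 announce their coins one at a time and then restate the whole list. The designer uses $f$ if both lists agree with the earlier announcements. Otherwise she relies mostly on a strategy-proof lottery. The lists always agree in equilibrium, but each player is almost sure that another player's list will not. The weights are chosen so that no one gains or loses by contradicting himself.

For example, $f$ can be efficient bilateral trade at the price midway between the two valuations, in contrast to Myerson and Satterthwaite (1983). The order $1/\chi$ cannot be improved. If $f$ violates a Bayesian incentive constraint by $\Delta>0$, then Corollary \ref{cor:eps} gives $\Delta\le2\kappa(\log|X|+2K\log2)$ in any mechanism that implements it.

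\subsection{Full Surplus Extraction in Private-Value Auctions}\label{sec:auction}

When valuations are finely distributed, their own digits can play the role of the coins, and all incentives to reveal them can be made strict. There are $n\ge2$ risk-neutral bidders for one object. A bidder's type is just his value $v_i$, which lies in $V_m=\{(k-\frac12)2^{-m}:k=1,\dots,2^m\}$. The prior is \emph{$\Lambda$-bounded} if $\F(v)\le\Lambda\F(v')$ for all profiles $v,v'$. Independent uniform values have $\Lambda=1$.

Bids lie in $\{0,1/B,\dots,(B-1)/B\}$. An \emph{auction rule} $f$ assigns to each bid profile at most one winner and a payment in $[0,1]$ from each bidder. Given $f$, $\epsilon\in(0,1)$ and $K$, consider the following mechanism.
\begin{itemize}
\item[1.] The bidders submit bids. Then, in each round $\ell=1,\dots,K$, each bidder names one of the intervals $[(k-1)2^{-\ell},k2^{-\ell})$, $k=1,\dots,2^\ell$. His reports are \emph{nested} if each lies inside the one before.
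\item[2.] With probability $1-\epsilon$, the rule $f$ is applied to the bids. However, a bidder's award and payment are cancelled if the reports of some \emph{rival} are not nested.
\item[3.] With probability $\epsilon$ there is a spot check instead, in the manner of Becker, DeGroot and Marschak (1964). A bidder is drawn uniformly and is paid $1/B$. The bidding stage is drawn with probability $1/2$, and each round with probability $1/(2K)$. A price is drawn uniformly from the possible bids, or from the left endpoints of that round's intervals. The bidder buys at this price if it is at most his bid, or the left endpoint of his interval, respectively.
\end{itemize}

\begin{proposition}\label{prop:auction}
Let $\chi_0\in(0,1]$ and $K>1+8n\Lambda B^{n+1}/(\epsilon\chi_0^2)$. Take any $m\ge K$, any $\Lambda$-bounded prior, any $\chi\in[\chi_0,1]$ and any auction rule. In every $\chi$-CSE, each bidder always names the interval containing his value, and each bid $b_i$ that type $v_i$ uses satisfies $v_i-2/B<b_i<v_i+1/B$.
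\end{proposition}

\begin{proof}See Appendix \ref{app:app}.\end{proof}

A cursed bidder never fully believes a rival's report, so he expects that some finer report will eventually contradict it. He therefore regards the auction as almost surely void and chooses his bid with the spot check in mind. In fact the auction is never void.

\begin{corollary}\label{cor:surplus}
Under the assumptions of Proposition \ref{prop:auction}, let $f$ sell to a highest bidder at the price $\max\{b_i-1/B,0\}$. In every $\chi$-CSE and at every value profile, the object is sold with probability at least $1-\epsilon$ at a price above $\max_iv_i-3/B$. No bidder's realized payoff is negative.
\end{corollary}

\begin{proof}
Reports are nested, so nothing is cancelled. The highest bid exceeds $\max_iv_i-2/B$, and $b_i-1/B<v_i$ for the winner. In a spot check the price paid is below $v_i+1/B$, so the payment of $1/B$ covers any loss.
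\end{proof}

With two bidders whose values are independent and uniform on $[0,1]$, the optimal Bayesian revenue is $5/12$ (Myerson, 1981). CE gives the same figure, because it coincides with Bayesian Nash equilibrium under private values (Eyster and Rabin, 2005, Proposition 2). Under CSE, for any $\chi>0$, the attainable revenue approaches the full surplus $2/3$ as the grid becomes fine.

\section{Concluding Remarks}

The distance between CSE and Bayesian equilibrium is governed by $\chi$ times the amount of private information. Table \ref{tab:summary} collects the results for private values.

\begin{table}[htbp]
\centering
\caption{Summary of Results under Private Values}\label{tab:summary}
\small
\begin{tabular}{lll}
\toprule
Setting & Bayesian equilibrium and CE & $\chi$-CSE\\
\midrule
Any game, $\chi H$ small & no gain from deviating & small true gain\\
Talk, $\chi\to0$, $\chi\log M\to c$ & only $g(p)=1$ & threshold $g(p)=e^{-c}$\\
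Talk, unrestricted signals & only $g(p)=1$ & all rationalizable outcomes\\
Social choice with coins & incentive compatible rules & all rules\\
Auction, fine independent values & information rents & almost full extraction\\
\bottomrule
\end{tabular}
\end{table}

For applied work, Corollary \ref{cor:eps} supports the use of CSE in long games with few types, such as reputation games. The other results show that with rich type spaces a small $\chi$ need not be a small departure from rationality, and that information which enters no payoff cannot safely be left out of the model. We do not claim that real bidders would behave as in Section \ref{sec:auction}. That result rests on a prediction of CSE which can be tested directly: subjects should expect others to contradict themselves even when those others have strict incentives not to.

Several questions remain open. Proposition \ref{prop:main} uses a mediator, and we do not know when talk among the players alone can replace him. Its base game has one stage, and a version for dynamic base games would need a sequential notion of obedience. Finally, the number of rounds in Proposition \ref{prop:auction} is large, and we have not tried to minimize it.

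\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abreu, D. and H. Matsushima (1992): ``Virtual Implementation in Iteratively Undominated Strategies: Complete Information,'' \emph{Econometrica}, 60, 993--1008.

Ahn, D. S., M. Zhang, and M. Zhang (2026): ``Mechanism Design Beyond Expected Utility: Dynamic (In)Consistency and Full Surplus Extraction,'' arXiv:2612.38125.

Aumann, R. J. (1974): ``Subjectivity and Correlation in Randomized Strategies,'' \emph{Journal of Mathematical Economics}, 1, 67--96.

Azrieli, Y. and R. Das (2025): ``Sequential Non-Bayesian Persuasion,'' arXiv:2508.09464.

Becker, G. M., M. H. DeGroot, and J. Marschak (1964): ``Measuring Utility by a Single-Response Sequential Method,'' \emph{Behavioral Science}, 9, 226--232.

Bergemann, D. and S. Morris (2016): ``Bayes Correlated Equilibrium and the Comparison of Information Structures in Games,'' \emph{Theoretical Economics}, 11, 487--522.

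Bergemann, D. and S. Morris (2017): ``Belief-Free Rationalizability and Informational Robustness,'' \emph{Games and Economic Behavior}, 104, 744--759.

Bose, S. and A. Daripa (2009): ``A Dynamic Mechanism and Surplus Extraction under Ambiguity,'' \emph{Journal of Economic Theory}, 144, 2084--2114.

Brandenburger, A. and E. Dekel (1987): ``Rationalizability and Correlated Equilibria,'' \emph{Econometrica}, 55, 1391--1402.

Chen, Y., A. Eden, and J. Wang (2021): ``Cursed yet Satisfied Agents,'' arXiv:2104.00835.

Cohen, S. and S. Li (2026a): ``Sequential Cursed Equilibrium,'' arXiv:2212.06025.

Cohen, S. and S. Li (2026b): ``Cursed Rationalizability,'' arXiv:2609.28392.

Cr\'emer, J. and R. P. McLean (1988): ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56, 1247--1257.

Epstein, L. G., J. Noor, and A. Sandroni (2010): ``Non-Bayesian Learning,'' \emph{B.E. Journal of Theoretical Economics}, 10(1).

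Eyster, E. and M. Rabin (2005): ``Cursed Equilibrium,'' \emph{Econometrica}, 73, 1623--1672.

Fong, M.-J., P.-H. Lin, and T. R. Palfrey (2025): ``Cursed Sequential Equilibrium,'' \emph{American Economic Review}, 115, 2616--2658.

Kalai, E. and E. Lehrer (1993): ``Rational Learning Leads to Nash Equilibrium,'' \emph{Econometrica}, 61, 1019--1045.

Lehrer, E. and S. Sorin (1997): ``One-Shot Public Mediated Talk,'' \emph{Games and Economic Behavior}, 20, 131--148.

Levy, G., I. Moreno de Barreda, and R. Razin (2022): ``Persuasion with Correlation Neglect: A Full Manipulation Result,'' \emph{American Economic Review: Insights}, 4, 123--138.

Myerson, R. B. (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

Myerson, R. B. and M. A. Satterthwaite (1983): ``Efficient Mechanisms for Bilateral Trading,'' \emph{Journal of Economic Theory}, 29, 265--281.

Orseau, L., T. Lattimore, and S. Legg (2017): ``Soft-Bayes: Prod for Mixtures of Experts with Log-Loss,'' \emph{Algorithmic Learning Theory}; arXiv:1901.02230.

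Rubbini, G. (2023): ``Mechanism Design without Rational Expectations,'' arXiv:2305.07472.
\par}

\appendix

\section{Omitted Proofs of Section \ref{sec:general}}\label{app:general}

\subsection*{Proof of Lemma \ref{lem:regular}}

For a player with at least two actions, a pair $(x_i,a_i)$ and a nonempty set $S_{-i}$, consider
\[
\max_{\beta\in\Delta(S_{-i})}\ \min_{a_i'\ne a_i}\ \mathbb{E}_\beta[u_i(a,x)-u_i(a_i',a_{-i},x)].
\]
This number is continuous in $u$. It rises one for one when a constant is added to all payoffs of type $x_i$ from action $a_i$, a change that preserves private values. So it vanishes only on a closed null set. Outside the finite union of these sets, the game is regular.

Let $G$ be regular. For each $(x_i,a_i)\in R_i$ choose a belief on $R_{-i}$ to which $a_i$ is the unique best reply. After a small perturbation, this belief has full support on $R_{-i}$. Form its product with the point mass at $(x_i,a_i)$, and add these measures over $R_i$. Scale the sum to obtain a measure $\nu$ whose marginal $\nu_X$ is strictly below $\pi$. Then $\nu$ has support $R$ and satisfies \eqref{eq:obey} strictly on $R_i$.

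For $j\ne i$ choose $\alpha_j(x_j)$ with $(x_j,\alpha_j(x_j))\in R_j$. Let $\alpha_i(x_i)$ be a best reply to $\alpha_{-i}$ when types are weighted by $\pi-\nu_X$. By maximality of $R$, $(x_i,\alpha_i(x_i))\in R_i$. Adding the mass $\pi(x)-\nu_X(x)$ to $\nu$ at each point $(x,\alpha(x))$ gives $q_i^0$.

The outcomes $q_i^0$ show that $g(p)>0$ when $p$ is supported on $R$, and the converse is immediate. Finally, $g(p)=1$ means that $p\in\bigcap_iO_i$. This intersection is the set of Bayes correlated equilibria, because the pairs used in such an equilibrium form a best-reply family. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:main}}

We prove a lower and an upper bound on $M_\chi(p)$ and then combine them.

\begin{lemma}\label{lem:lower}
Suppose that values are private, or that $\chi$ is below a threshold depending only on $G$. Then every $\chi$-CSE outcome of every extension is supported on $R$. If $M_\chi(p)<\infty$, then for each $i$ there is an outcome $q_i\ge M_\chi(p)^{-\kappa}p$, supported on $R$, for which the left side of \eqref{eq:obey} is always at least $-\kappa$. With private values, $q_i\in O_i$.
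\end{lemma}

\begin{proof}
Take a $\chi$-CSE of an extension. Let $S_j$ contain $(x_j,a_j)$ if some type with payoff type $x_j$ plays $a_j$ with positive probability after some history. At a last-stage information set of $j$, let $\beta\in\Delta(S_{-j})$ be the law of $(x_{-j},a_{-j})$ when types are drawn from $\mu_j$ and actions from the \emph{true} strategies. The perceived law is a mixture that gives $\beta$ weight $1-\chi$, and it has the same marginal on $A_{-j}$ as $\beta$. Hence every action used there is within $\kappa$ of optimal against $\beta$, and exactly optimal if values are private.

With private values, $(S_j)$ is therefore a best-reply family. In general there are finitely many families. By compactness, each one that is not a best-reply family contains a pair whose loss is bounded away from zero over all beliefs on that family. So $(S_j)$ is a best-reply family once $\kappa$ is small. In either case $S_j\subseteq R_j$.

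Now let the extension and equilibrium witness attainability with richness $M$ for a given $\epsilon$. Draw $\theta_i$ from $\F$, then $\theta_{-i}$ and the talk from $Q_i$ with $\tau_i=\sigma_i$, and finally the actions from the true strategies. Let $q$ be the law of $(x,a)$. It is an outcome supported on $R$. Given a last-stage information set of $i$, the law of $(x_{-i},a_{-i})$ is the $\beta$ above. So $q$ satisfies \eqref{eq:obey} up to $\kappa$, and exactly if values are private. Proposition \ref{prop:grain}, applied to the talk stages, gives
\[
q(x,a)\ge M^{-\kappa}\,(p(x,a)-2\epsilon).
\]
Let $\epsilon\to0$ and then $M\downarrow M_\chi(p)$, passing to convergent subsequences.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $G$ be regular and $0<\lambda<g(p)$. There are $C<\infty$ and $\chi_1>0$ such that $M_\chi(p)\le C\lambda^{-1/\chi}$ for all $\chi\in(0,\chi_1]$. With private values, $M_\chi(p)<\infty$ for all $\chi\in(0,1)$.
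\end{lemma}

\begin{proof}
\textbf{Step 1: Parameters.} Mix an optimal solution of the program for $g(p)$ with $q_i^0$, using weights $\lambda/g(p)$ and $1-\lambda/g(p)$. This gives strictly obedient outcomes $q_i\in O_i$ and a number $c\in(0,1)$ with $q_i\ge\lambda p+c$ at every point of $R$. By strictness there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:slack}
\text{for $(x_j,a_j)\in R_j$, $a_j$ is a best reply to every belief within $3\eta$ of $q_j(\cdot|x_j,a_j)$.}
\end{equation}
Put $\chi_1=c\eta/4$. None of these choices depends on $\chi$.

Fix $\chi\in(0,1)$, with $\chi\le\chi_1$ unless values are private. Let $D=\lceil3\lambda^{-1/\chi}\rceil$ and define
\[
\gamma=\prod_{m=2}^D\Bigl(1-\frac\chi m\Bigr)\le e^{-\chi(\log D-1)}\le\lambda,
\qquad r_i=\frac{q_i-\gamma p}{1-\gamma}.
\]
Each $r_i$ is an outcome supported on $R$, with $r_i\ge c$ on $R$. Choose $L$ with $\chi^L<\eta$. Let $K\ge0$ be the least integer with
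\begin{equation}\label{eq:K}
\kappa\,\bigl(1-\chi(1-\chi)/2\bigr)^K\le c\eta/2.
\end{equation}
Note that $K=0$ when $\chi\le\chi_1$.

\medskip
\noindent\textbf{Step 2: Types.} We first define a prior $\F_\delta$ without full support. Identify each $A_j$ with a cyclic group. Nature draws the following independently:
\begin{itemize}
\item a \emph{scenario} $\omega$, equal to $0$ with probability $1-\delta$ and otherwise uniform on the ordered pairs $(j,i)$ of distinct players;
\item \emph{doors} $d_1,\dots,d_n$, each uniform on $\{1,\dots,D\}$;
\item $K$ fair \emph{coins}, and \emph{keys} $k_j$ uniform on $A_j$;
\item $x\sim\pi$, together with action profiles $b^0\sim p(\cdot|x)$, $b^i\sim r_i(\cdot|x)$ and $\hat b^i\sim q_i(\cdot|x)$ for $i=1,\dots,n$, which are independent given $x$.
\end{itemize}
The mediator observes these draws. Player $j$ observes $x_j$, $k_j$ and a \emph{copy} of $d_i$ for each $i\ne j$. The copy equals $d_i$, except in scenario $(j,i)$, where it is an independent uniform draw. We call the scenarios $(j,i)$, $i\neq j$, the \emph{own} scenarios of $j$. The scenario is independent of $\theta_j$, and every $\theta_j$ has positive probability even when $\delta=0$.

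\medskip
\noindent\textbf{Step 3: Talk.} Only the mediator speaks. His strategy has three phases.

\emph{Doors.} For $i=1,\dots,n$ in turn there is a block of $D-1$ stages, which starts with $D$ closed doors. In each stage he opens a closed door. He chooses uniformly among the closed doors other than $d_i$; if $d_i$ is already open, these are all the closed doors. Let $\hat d_i$ be the door left at the end.

\emph{Coins.} Each coin takes two stages. In the first he announces the coin. In the second he announces the coin again if $\omega=0$, and repeats his previous \emph{message} if $\omega\ne0$.

\emph{Recommendations.} He selects the profile
\[
a=\begin{cases}
b^0&\text{if $\omega=0$ and $d_i=\hat d_i$ for all $i$,}\\
b^i&\text{if $\omega=0$ and $i$ is the first index with $d_i\ne\hat d_i$,}\\
\hat b^j&\text{if $\omega$ is an own scenario of $j$,}
\end{cases}
\]
and announces $(a_j+k_j)_{j=1}^n$ in each of $L$ stages.\footnote{Conveying private recommendations through an encrypted public message is standard; see Lehrer and Sorin (1997).}

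A complete history of talk is \emph{clean} if the two messages agree for each coin and the last $L$ messages all equal one vector $z$. At such a history, player $j$'s \emph{reading} is $z_j-k_j$. His type is \emph{compliant} if $(x_j,z_j-k_j)\in R_j$. In Steps 4 to 6 we fix a clean history and a compliant type of $j$, and follow his belief. We call him \emph{alarmed} if his copy of some $d_i$ differs from $\hat d_i$.

\medskip
\noindent\textbf{Step 4: Beliefs after the doors.} Given $\theta_j$ and $\omega$, the doors are initially independent of each other and of the remaining draws, and each is either known or uniform. In block $i$, the bracket in \eqref{eq:update} depends only on $d_i$ and is the same for all doors that remain closed. So, conditional on $\omega$, independence persists, the law of the remaining draws is unchanged, and all closed values of an unknown $d_i$ are equally likely.

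Suppose $m$ doors are closed, each with conditional probability $y$. A given one of them is opened next with conditional probability
\[
(m-1)y\cdot\frac1{m-1}+(1-my)\cdot\frac1m=\frac1m .
\]
For $\delta>0$, each $d_i$ is unknown in at least one scenario. Every scenario keeps positive weight, because the bracket is at least $\chi$. Thus all denominators in \eqref{eq:update} are positive.

\emph{Case 1: $j$ is not alarmed.} We compute at $\delta=0$, where the denominators are also positive. He knows that $d_i=\hat d_i$ for $i\ne j$. In block $j$, a stage with $m$ closed doors multiplies the weight of $\hat d_j$ by $\chi+(1-\chi)\frac m{m-1}=\frac{m-\chi}{m-1}$. His final belief that $d_j=\hat d_j$ is therefore
\[
\frac1D\prod_{m=2}^D\frac{m-\chi}{m-1}=\gamma .
\]

\emph{Case 2: $j$ is alarmed.} Let $\delta>0$, and take $i$ such that $j$'s copy of $d_i$ was opened. At that stage, $(j,i)$ is the only scenario that gives the message positive probability. Just afterwards it has weight at least $1-\chi$, so the odds of scenario $0$ against it are at most $\kappa$.

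By \eqref{eq:update}, the odds of two scenarios change only when they give a message different probabilities. Scenarios $0$ and $(j,i)$ both predict uniform openings in the rest of block $i$, and they agree in all other blocks. So their odds are still at most $\kappa$ at the end of the phase. The own scenarios of the other players agree with scenario $0$ in every block. Their total odds against $(j,i)$ are thus at most $\kappa\delta/(1-\delta)$.

\medskip
\noindent\textbf{Step 5: Beliefs after the coins.} Before it is announced, a coin is uniform and independent of all other draws. After the first announcement it is still independent, and it equals the message with probability $1-\chi/2$. Conditional on all other draws, the second message then agrees with the first with probability $1-\chi/2$ if $\omega=0$, and with probability $1$ otherwise.

The two stages therefore preserve the law of the other draws given $\omega$, as well as the odds among nonzero scenarios. Let $\bar\sigma\in(0,1]$ be the average probability of agreement. The odds of scenario $0$ against any other scenario are multiplied by
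\[
\frac{\chi\bar\sigma+(1-\chi)(1-\chi/2)}{\chi\bar\sigma+1-\chi}\le1-\frac{\chi(1-\chi)}2 .
\]
By \eqref{eq:K}, if $j$ is alarmed and $\delta$ is small, the total odds of all other scenarios against his own are now at most $c\eta$.

\medskip
\noindent\textbf{Step 6: Beliefs after the recommendations.} Let $\mu$ be $j$'s belief before this phase, let $a_j^*$ be his reading, and let $E$ be the event that $(a_i+k_i)_i=z$. On $E$, every player's reading is his component of $a$. Under $\mu$, the other players' keys are uniform and independent of $(\omega,x,a)$. So conditioning on $E$ has the same effect on the law of $(\omega,x,a)$ as conditioning on $a_j=a_j^*$.

Suppose $j$ is not alarmed and $\delta=0$. The law of $(x,a)$ under $\mu$ is then $\gamma p+(1-\gamma)r_j=q_j$, conditioned on $x_j$. Compliance gives $\mu(E)>0$, and the law of $(x_{-j},a_{-j})$ given $E$ is exactly $q_j(\cdot|x_j,a_j^*)$. By continuity, it is within $\eta$ of this for small $\delta>0$.

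Suppose $j$ is alarmed. In each own scenario, $(x,a)$ has law $q_j(\cdot|x_j)$, which gives $a_j^*$ probability at least $c$. By Step 5, the other scenarios have probability at most $\eta$ given $E$. Again the law of $(x_{-j},a_{-j})$ given $E$ is within $\eta$ of $q_j(\cdot|x_j,a_j^*)$.

Applying \eqref{eq:update} $L$ times gives the final belief $\chi^L\mu+(1-\chi^L)\mu(\cdot|E)$. There are finitely many histories and types. Hence the following holds for all small $\delta>0$, at every clean history and for every compliant type:
\begin{equation}\label{eq:close}
\begin{gathered}
\text{$j$'s belief about the others' payoff types and readings}\\
\text{is at distance less than $2\eta$ from $q_j(\cdot|x_j,a_j^*)$.}
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step 7: Equilibrium.} Let $\F=(1-\delta')\F_\delta+\delta'\F'$, where $\F'$ has full support and marginal $\pi$. All denominators used in deriving \eqref{eq:close} are positive under $\F_\delta$, so \eqref{eq:close} holds under $\F$ for small $\delta'>0$. Take totally mixed strategies converging to the mediator's strategy, and a subsequence along which all beliefs converge. The limit beliefs are $\chi$-consistent whatever is played in the last stage.

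After any history of talk, the perceived payoff of each type is linear in its own mixed action and continuous in those of the other types. At clean histories, let the compliant types play their readings. By Kakutani's theorem we can assign mixed actions to all remaining types, at all histories, so that each of them best responds.

It remains to check the compliant types. Draw $\theta_{-j}$ from $j$'s belief and actions from the true strategies. Whenever the others' payoff types and readings lie in $R_{-j}$, those players are compliant and play their readings. Since $q_j(\cdot|x_j,a_j^*)$ is supported on $R_{-j}$, it follows from \eqref{eq:close} that the law of their payoff types and \emph{actions} is within $2\eta$ of it. Cursedness in the last stage does not affect payoffs if values are private. Otherwise it moves this law by at most $\chi\le\eta$. By \eqref{eq:slack}, the reading is optimal. The mediator is indifferent, so we have a $\chi$-CSE.

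\medskip
\noindent\textbf{Step 8: Outcome and richness.} On the support of $\F_0$, the mediator never opens a door $d_i$, the history is clean, all players are compliant, and $b^0$ is played. So the equilibrium outcome tends to $p$ as $\F\to\F_0$. On the same support,
\[
\F_0(\theta_{-j}|\theta_j)=\frac{\pi(x_{-j}|x_j)\,p(b^0|x)\prod_ir_i(b^i|x)\,q_i(\hat b^i|x)}{D\,2^K\prod_{i\ne j}|A_i|}\ge\frac{c'}{D\,2^K},
\]
where $c'>0$ does not depend on $\chi$. For $\F$ close to $\F_0$, this support has probability close to one and the bound holds there with $c'/2$. Hence $M_\chi(p)\le2^{K+1}D/c'$. Since $D\le4\lambda^{-1/\chi}$, and $K=0$ for $\chi\le\chi_1$, the lemma follows.
\end{proof}

Part 1 of the proposition follows from Lemmas \ref{lem:regular}, \ref{lem:lower} and \ref{lem:upper}. For part 2, suppose first that $g(p)=0$. Then $p$ is not supported on $R$, and Lemma \ref{lem:lower} gives $M_\chi(p)=\infty$ for small $\chi$.

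Suppose now that $g(p)>0$. Letting $\lambda\uparrow g(p)$ in Lemma \ref{lem:upper} gives $\limsup\chi\log M_\chi(p)\le\log(1/g(p))$. Conversely, every limit point as $\chi\to0$ of the outcomes $q_i$ in Lemma \ref{lem:lower} lies in $O_i$. So $\limsup M_\chi(p)^{-\kappa}\le g(p)$. Since $\kappa/\chi\to1$, we obtain $\liminf\chi\log M_\chi(p)\ge\log(1/g(p))$. $\blacksquare$

\section{Omitted Proofs of Section \ref{sec:app}}\label{app:app}

\subsection*{Proof of Proposition \ref{prop:scf}}

\textbf{Step 1: A strictly strategy-proof lottery.} We use a random dictatorship, as in Abreu and Matsushima (1992). Subtract from the vector $u_i(\cdot,x_i)\in\mathbb R^Y$ its mean, and scale the result to a vector $e_i(x_i)$ of Euclidean length one. By assumption, distinct types give distinct vectors. For a profile of reports $\hat x$, define the lottery
\[
\phi(\hat x)(y)=\frac1{|Y|}\Bigl(1+\frac1n\sum_ie_i(\hat x_i)(y)\Bigr).
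\]
The utility of type $x_i$ depends on his report only through a positive multiple of $e_i(x_i)\cdot e_i(\hat x_i)$. So truth-telling beats every lie by at least some $\eta\in(0,1]$, whatever the others report. Let $C=2\log(3/\eta)$. For $K\ge C/\chi$ we have $\zeta\equiv(1-\chi/2)^K\le\eta/3$.

\medskip
\noindent\textbf{Step 2: The mechanism.} In the first stage the players report $\hat x$. In the next $2K$ stages, player 1 and then player 2 announce $K$ bits, one per stage. In the last stage each of the two announces a string of $K$ bits. Let $z_j=0$ if $j$'s string equals his earlier bits, and $z_j=1$ otherwise. The outcome is $w(z)f(\hat x)+(1-w(z))\phi(\hat x)$, where
\[
w(0,0)=1,\qquad w(0,1)=w(1,0)=0,\qquad w(1,1)=\frac{\zeta}{1-\zeta}\le1.
\]
At every history, let each player report his true payoff type, true coin or true string, whichever is asked for. The outcome is then $f(x)$.

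\medskip
\noindent\textbf{Step 3: Equilibrium.} Before the last stage, every move of the opponents has positive average probability at every history. So \eqref{eq:update} determines all beliefs, and they are $\chi$-consistent. Each update depends either on $x_{-i}$ alone or on a single coin. The coins therefore remain independent, and each announced coin of another player equals its announcement with probability $1-\chi/2$.

At every last-stage history, player $i$ thus assigns probability $\zeta$ to $z_j=0$ for each $j\in\{1,2\}\setminus\{i\}$, independently across $j$. For $i\in\{1,2\}$, the expected value of $w$ is $\zeta$ if $z_i=0$, and it is $(1-\zeta)\frac\zeta{1-\zeta}=\zeta$ if $z_i=1$. For $i\ge3$ it is $\zeta^2+(1-\zeta)^2\frac\zeta{1-\zeta}=\zeta$.

After the first stage, every player therefore expects the lottery $\zeta f(\hat x)+(1-\zeta)\phi(\hat x)$ whatever he does, so his strategy is optimal. In the first stage, truth-telling beats any lie by at least $(1-\zeta)\eta-\zeta>0$. $\blacksquare$

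\subsection*{Proof of Proposition \ref{prop:auction}}

Fix a $\chi$-CSE.

\medskip
\noindent\textbf{Step 1: Intervals are reported truthfully.} We use backward induction. Suppose that all types report truthfully after round $\ell$, at all histories, and consider bidder $i$ in round $\ell$. His rivals' current reports are simultaneous with his own. After any report profile of theirs with positive average probability, his belief is given by \eqref{eq:update}, which does not involve his own report. Their later strategies do not depend on the history. Hence the perceived law of his rivals' current and future reports does not depend on what he says, and neither does his payoff from $f$.

His report matters to him only if he is checked on round $\ell$, which has positive probability. Since $\ell\le m$, his value is not an endpoint of any interval. The unique optimal report is the one that accepts exactly the prices below $v_i$, namely the interval containing $v_i$.

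\medskip
\noindent\textbf{Step 2: Each bidder expects cancellation.} Fix $i$, $v_i$, his bid, and rival bids $b_{-i}$ with average probability $\beta>0$. The bracket in \eqref{eq:update} lies between $\chi$ and $1/\beta$. So under his belief after the bids, the ratio of the probabilities of any two profiles $v_{-i}$ is at most $W=\Lambda/(\chi\beta)$.

Let $Z_0=V_m^{n-1}$, and let $Z_\ell$ be the set of profiles $v_{-i}$ that agree with the rivals' reports in round $\ell$. Let $\mu_\ell$ be his belief after round $\ell$, with $\mu_0$ the belief after the bids. Suppose $Z_0\supseteq\dots\supseteq Z_\ell$. In rounds $1,\dots,\ell-1$, all points of $Z_{\ell-1}$ were multiplied by the same factors. The ratio bound $W$ therefore still holds for $\mu_{\ell-1}$ on $Z_{\ell-1}$. The set $Z_\ell$ contains at most half of these points, so
\[
\mu_{\ell-1}(Z_\ell)\le\frac W{W+1}\le1-\frac1{2W},
\qquad
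\mu_\ell(Z_\ell)=1-\chi+\chi\,\mu_{\ell-1}(Z_\ell)\le1-\frac{\chi^2\beta}{2\Lambda}.
\]
By Step 1, $\mu_\ell(Z_\ell)$ is his perceived probability that $Z_{\ell+1}\subseteq Z_\ell$. Multiply over $\ell=1,\dots,K-1$ and average over $b_{-i}$. Since $\beta e^{-s\beta}\le1/s$ for $s>0$, his perceived probability $\rho$ that all rivals' reports are nested satisfies
\[
\rho\le\sum_{b_{-i}}\beta(b_{-i})\exp\left(-\frac{(K-1)\chi^2\beta(b_{-i})}{2\Lambda}\right)\le\frac{2\Lambda B^{n-1}}{(K-1)\chi^2}<\frac{\epsilon}{4nB^2}.
\]

\medskip
\noindent\textbf{Step 3: Bids are nearly truthful.} His payoff from $f$ lies in $[-1,1]$ and is zero after a cancellation. Changing his bid therefore changes its perceived expectation by less than $\epsilon/(2nB^2)$. The only other term that depends on his bid is
\[
\frac{\epsilon}{2nB}\sum_{y\le b_i}(v_i-y),
\]
where $y$ ranges over the possible bids. If $b_i\ge v_i+1/B$, lowering the bid by one step raises this term by at least $\epsilon/(2nB^2)$. If $b_i\le v_i-2/B$, raising the bid by one step does the same. In each case the deviation is feasible and strictly profitable. Hence every bid used in equilibrium satisfies $v_i-2/B<b_i<v_i+1/B$. $\blacksquare$

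\end{document}
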